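\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathrm P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Lawi's characterization of Markov processes
with the time-inversion property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawi determined, up to $h$-transforms, the form of the transition
densities of a Markov process in $\R^n$ that stays homogeneous under
time-inversion of degree $\alpha$. We give a short elementary proof
of his theorem. One differentiation shows that a certain logarithmic
derivative of the density is a quadratic polynomial in time, and the
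factorization of the density is read off from the three coefficients.
The argument treats all $\alpha>0$ at once and needs homogeneity for
only one starting point.
\end{abstract}

\section{Introduction}

Consider a homogeneous Markov process $\{(X_t,t\ge0);\
(\P_x)_{x\in E}\}$ with transition densities
\[
\P_x(X_t\in dy)=p_t(x,y)\,dy .
\]
Its state space $E\subset\R^n$ is a cone, meaning that $\lambda E=E$
for all $\lambda>0$. It may be $\R^n$ itself, a half-line, a Weyl
chamber or the set of positive definite matrices. Given $\alpha>0$,
put $Y_t=t^\alpha X_{1/t}$ for $t>0$. The Markov property passes from
$X$ to $Y$, but homogeneity usually does not.

\begin{definition}
We say that $X$ has the \emph{time-inversion property of degree
$\alpha$} when $Y$ is homogeneous under every $\P_x$.
\end{definition}

The classical cases are Brownian motions and Bessel processes, with
or without drift; see Watanabe \cite{Wa} and Pitman and Yor
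\cite{PY}. Gallardo and Yor \cite{GY} found a factorization of $p_t$
that implies the property, and applied it to Dunkl processes. Lawi
\cite[Theorem 2.3]{La} then showed that, for positive and twice
differentiable densities, such a factorization is also necessary up to
an $h$-transform. His criterion has since been used for boundary
crossing problems \cite{AP} and for space inversions \cite{ACGZ}. The
purpose of this note is to prove it more simply.

The only proof of necessity known to us is the original one
\cite[Section 3.2]{La}, and we borrow its first step, which is to
differentiate the logarithm of the transition density of $Y$ under a
shift of time. Lawi goes on to take two more derivatives in space and
obtains a scaling law for the mixed second derivatives of $\ln p_t$.
Integrating back introduces several unknown functions. These are
determined by a cocycle equation and by further equations for each
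factor, and a change of variables finally leads from $\alpha=1$ to
general $\alpha$.

We observe that the first equation can be solved as it stands. It has
the form
\[
f(u+\tau,y)-f(u,x)=\text{an affine function of }u,
\]
so $f$ is quadratic in $u$. The two leading coefficients of $f$ give
the $h$-transform and the last one gives the exponential factor. What
remains of the density is invariant under two scalings, and this is
the theorem. Only calculus is used.

Two related ideas should be mentioned. A time shift of $Y$ acts on the
paths of $X$ by the projective transformations studied by Alili and
Patie \cite{AP}. The use of first-order equations coming from such
transformations to determine a two-point function is standard in the
theory of Schr\"odinger invariance; see Henkel \cite{He}. There the
transformation law of the two-point function is prescribed, whereas
here it is the unknown $f$.

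We state the theorem in Section \ref{sec:statement} and prove it in
Section \ref{sec:proof}. Section \ref{sec:half} specializes it to the
half-line, and Section \ref{sec:examples} computes $f$ in two examples.

\section{Markov processes with the time-inversion property}
\label{sec:statement}

By Bayes' formula for $X_{1/t}$ given $X_{1/s}$, the transition
densities of $Y$ under $\P_x$ are, for $0<s<t$ and $a,b\in E$,
\begin{equation}\label{eq:q}
q^{(x)}_{s,t}(a,b)=t^{-n\alpha}\,
\frac{p_{1/t}(x,b/t^\alpha)\;p_{1/s-1/t}(b/t^\alpha,a/s^\alpha)}
{p_{1/s}(x,a/s^\alpha)} .
\end{equation}
As in \cite{La}, homogeneity of $Y$ means that this expression depends
on $s$ and $t$ only through $t-s$. We then write it as
$q^{(x)}_{t-s}(a,b)$.

The standing hypothesis of \cite{La} (see Remark 2.6 there) is that
$p_t(x,y)$ is positive on the state space and twice differentiable in
time and space. We assume only the following consequence of it:
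\begin{itemize}
\item[(H)] for all $x,y\in E$, the function $(t,\lambda,\mu)\mapsto
p_t(\lambda x,\mu y)$ is positive and twice differentiable on
$(0,\infty)^3$.
\end{itemize}

\begin{definition}
The densities $p_t$ are an \emph{$h$-transform} of a family of kernels
$k_t$ if
\begin{equation}\label{eq:h}
p_t(x,y)=e^{-\nu t}\,\frac{h(y)}{h(x)}\,k_t(x,y)
\end{equation}
for a function $h:E\to(0,\infty)$ and a real constant $\nu$. This
includes the case $p_t=k_t$.
\end{definition}

Here, as in Lawi's proof, \eqref{eq:h} is an identity between kernels,
and no condition is placed on the total mass of $k_t$.

\begin{theorem}\label{thm:main}
Under {\rm(H)}, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $Y$ is homogeneous under $\P_x$ for every $x\in E$.
\item[\rm(b)] $Y$ is homogeneous under $\P_o$ for some $o\in E$.
\item[\rm(c)] The densities $p_t$ are an $h$-transform of kernels
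\begin{equation}\label{eq:k}
k_t(x,y)=t^{-n\alpha/2}\,
\Phi\Big(\frac{x}{t^{\alpha/2}},\frac{y}{t^{\alpha/2}}\Big)\,
\theta\Big(\frac{y}{t^{\alpha/2}}\Big)
\exp\Big\{\rho\Big(\frac{x}{t^{\alpha/2}}\Big)
+\rho\Big(\frac{y}{t^{\alpha/2}}\Big)\Big\},
\end{equation}
where, for some $\beta\in\R$ and all $\lambda>0$,
\begin{enumerate}
\item $\Phi(\lambda x,y)=\Phi(x,\lambda y)$,
\item $\rho(\lambda x)=\lambda^{2/\alpha}\rho(x)$,
\item $\theta(\lambda y)=\lambda^\beta\theta(y)$.
\end{enumerate}
\end{itemize}
In {\rm(c)} one can always take $\theta\equiv1$. For any
representation {\rm(c)} in which $\Phi$ is symmetric,
\begin{equation}\label{eq:sym}
q^{(x)}_t(a,b)=\frac{\Phi(x,b)}{\Phi(x,a)}\,e^{t\rho(x)}\,k_t(a,b).
\end{equation}
\end{theorem}

Lawi's theorem consists of the equivalence of (a) and (c) together
with \eqref{eq:sym}. Statement (b) and the choice $\theta\equiv1$ are
by-products of the proof below. Formula \eqref{eq:k} also gives at
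once the link with semi-stability noted in \cite[Corollary 2.5]{La}.

\begin{corollary}\label{cor:scaling}
If $X$ has the time-inversion property of degree $\alpha$, then its
densities are an $h$-transform of kernels satisfying
$k_t(x,y)=t^{-n\alpha/2}k_1(x/t^{\alpha/2},y/t^{\alpha/2})$.
\end{corollary}

\begin{remark}
The constant $\nu$ in (c) is automatically nonnegative. Take a Borel
set $B\subset E$ with Lebesgue measure $0<|B|<\infty$, and integrate
\[
e^{-\nu t}\sqrt{k_t(x,y)k_t(y,x)}=\sqrt{p_t(x,y)p_t(y,x)}
\le\tfrac12\big(p_t(x,y)+p_t(y,x)\big)
\]
over $x,y\in t^{\alpha/2}B$. By scaling,
$e^{-\nu t}\iint_{B\times B}\sqrt{k_1(x,y)k_1(y,x)}\,dx\,dy\le|B|$.
Letting $t\to\infty$ gives $\nu\ge0$.
\end{remark}

\section{Proof of the theorem}\label{sec:proof}

Clearly (a) implies (b). We show that (c) implies (a) and
\eqref{eq:sym}, and then that (b) implies (c) with $\theta\equiv1$.

\subsection{Sufficiency}

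This direction is a substitution, as in \cite{GY,La}. The factors
involving $h$ and $\nu$ cancel in \eqref{eq:q}, so we may replace $p$
by $k$ there. With $\gamma=\alpha(n+\beta)/2$, conditions 1--3 give
\begin{equation}\label{eq:k2}
k_t(x,y)=t^{-\gamma}\,\Phi(x,y/t^\alpha)\,\theta(y)\,
e^{(\rho(x)+\rho(y))/t}.
\end{equation}
Put $r=t-s$. Since $\frac{s}{tr}=\frac1r-\frac1t$ and
$\frac{t}{sr}=\frac1r+\frac1s$, we get
\begin{align*}
k_{1/t}(x,b/t^\alpha)
&=t^{\gamma-\alpha\beta}\,\Phi(x,b)\,\theta(b)\,
e^{t\rho(x)+\rho(b)/t},\\
k_{r/(st)}(b/t^\alpha,a/s^\alpha)
&=t^\gamma s^{\gamma-\alpha\beta}\,e^{\rho(a)/s-\rho(b)/t}\,k_r(b,a).
\end{align*}
The denominator of \eqref{eq:q} is given by the first line with
$(s,a)$ in place of $(t,b)$. As $2\gamma-\alpha\beta=n\alpha$,
\[
q^{(x)}_{s,t}(a,b)=\frac{\Phi(x,b)\,\theta(b)}{\Phi(x,a)\,\theta(a)}\,
e^{r\rho(x)}\,k_r(b,a).
\]
This depends on $s,t$ only through $r$, which proves (a). If $\Phi$ is
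symmetric, then $\theta(b)k_r(b,a)=\theta(a)k_r(a,b)$ by
\eqref{eq:k2} and condition 1, and \eqref{eq:sym} follows.

\subsection{Necessity}

Assume (b), and set
\[
\ell(\tau,x,y)=\ln\big(\tau^{n\alpha/2}p_\tau(x,y)\big).
\]
Let $D=\alpha\,x\cdot\nabla$, understood as the derivative along rays
$D\varphi(x)=\frac{d}{d\lambda}\varphi(\lambda^\alpha x)|_{\lambda=1}$.
On functions of $(\tau,x,y)$ define
\[
U=\tau\partial_\tau+D_x,\qquad V=\tau\partial_\tau+D_y .
\]
Thus $U\ell$ and $V\ell$ are the derivatives of
$\ell(\lambda\mu\tau,\lambda^\alpha x,\mu^\alpha y)$ in $\lambda$ and
in $\mu$ at $\lambda=\mu=1$. By (H) and the symmetry of second
derivatives, $UV\ell=VU\ell$.

\subsubsection{The polynomial $f$}

In the variables $u=1/t$, $v=1/s$, $x=u^\alpha b$, $y=v^\alpha a$,
formula \eqref{eq:q} reads
\[
\ln\big((t-s)^{n\alpha/2}q^{(o)}_{s,t}(a,b)\big)
=\ell(u,o,x)+\ell(v-u,x,y)-\ell(v,o,y).
\]
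Decrease $s$ and $t$ at unit speed, keeping $a$ and $b$ fixed. The
left side is constant by (b), while $u,v,x,y$ and $\tau=v-u$ move with
velocities $u^2$, $v^2$, $\alpha ux$, $\alpha vy$ and $(u+v)\tau$.
With the notation
\[
f(u,x)=u\,V\ell(u,o,x),
\]
the chain rule therefore gives
\begin{equation}\label{eq:key}
f(u+\tau,y)-f(u,x)=u\,U\ell(\tau,x,y)+(u+\tau)\,V\ell(\tau,x,y).
\end{equation}
Since $E$ is a cone, this holds for all $u,\tau>0$ and all $x,y\in E$.

Differentiate in $u$, writing a prime for the time derivative of $f$:
\[
f'(u+\tau,y)-f'(u,x)=(U\ell+V\ell)(\tau,x,y).
\]
The right side is differentiable in $\tau$, so $f''$ exists. It does
not depend on $u$, so $f''(u+\tau,y)=f''(u,x)$. Any two points of
$(0,\infty)\times E$ can be compared in this way with a third at a
later time. Hence $f''$ is a constant, say $-2\nu$, and
\begin{equation}\label{eq:poly}
f(u,x)=-\nu u^2+g(x)\,u+\rho(x).
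\end{equation}
The functions $g$ and $\rho$ are differentiable along rays, because
$f(1,\cdot)$ and $f(2,\cdot)$ are. Now \eqref{eq:key} is an identity
between polynomials in $u$, so we may evaluate it at $u=-\tau$ and at
$u=0$:
\begin{equation}\label{eq:UV}
U\ell=-\nu\tau-g(x)+\frac{\rho(x)-\rho(y)}{\tau},\qquad
V\ell=-\nu\tau+g(y)+\frac{\rho(y)-\rho(x)}{\tau}.
\end{equation}

\subsubsection{The functions $\rho$ and $h$}

By \eqref{eq:UV},
\[
0=\tau\,(UV\ell-VU\ell)=(D\rho-2\rho)(y)-(D\rho-2\rho)(x),
\]
so $D\rho-2\rho$ is constant. Adding a constant to $\rho$ does not
affect \eqref{eq:UV}, and we use this freedom to arrange that
$D\rho=2\rho$. This is Euler's equation for condition 2.

Next choose $h>0$ with $D\ln h=g$, for instance
\[
\ln h(x)=\frac1\alpha\int_1^{|x|}g\Big(\frac{rx}{|x|}\Big)\frac{dr}{r},
\qquad x\ne0 .
\]
If $0\in E$, put $h(0)=1$. The equation $D\ln h=g$ holds there too:
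at $x=y=0$ we have $U\ell=V\ell$, so \eqref{eq:UV} forces $g(0)=0$.

\subsubsection{The kernel $\Phi$}

Define $R$ by
\begin{equation}\label{eq:R}
\ell(\tau,x,y)=-\nu\tau+\ln\frac{h(y)}{h(x)}
+\frac{\rho(x)+\rho(y)}{\tau}+R(\tau,x,y).
\end{equation}
Since $D\ln h=g$ and $D\rho=2\rho$, the sum of the first three terms
on the right satisfies both equations \eqref{eq:UV}. Hence $UR=VR=0$,
that is,
\[
R(\lambda\mu\tau,\lambda^\alpha x,\mu^\alpha y)=R(\tau,x,y),
\qquad\lambda,\mu>0 .
\]
Put $\Phi(x,y)=e^{R(1,x,y)}$. The choices
$(\lambda,\mu)=(\tau^{-1},1)$, $(1,\tau^{-1})$ and
$(\tau^{-1/2},\tau^{-1/2})$ give
\[
e^{R(\tau,x,y)}=\Phi\Big(\frac{x}{\tau^\alpha},y\Big)
=\Phi\Big(x,\frac{y}{\tau^\alpha}\Big)
=\Phi\Big(\frac{x}{\tau^{\alpha/2}},\frac{y}{\tau^{\alpha/2}}\Big).
\]
The middle equality is condition 1. As
$\rho(x)/\tau=\rho(x/\tau^{\alpha/2})$, the exponential of
\eqref{eq:R} is statement (c) with $\theta\equiv1$ and $\beta=0$.
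\qed

\section{Application to the half-line}\label{sec:half}

On $E=(0,\infty)$, condition 1 says that $\Phi(x,y)=\phi(xy)$ with
$\phi=\Phi(1,\cdot)$, and condition 2 says that
$\rho(x)=cx^{2/\alpha}$ with $c=\rho(1)$. So under (H), $X$ has the
time-inversion property of degree $\alpha$ exactly when its densities
are an $h$-transform of kernels
\[
k_t(x,y)=t^{-\alpha/2}\,\phi\Big(\frac{xy}{t^\alpha}\Big)
\exp\Big\{c\,\frac{x^{2/\alpha}+y^{2/\alpha}}{t}\Big\};
\]
compare \cite[Section 4]{La}. Here $\Phi$ is symmetric, so
\eqref{eq:sym} always applies.

The Bessel process of index $\kappa>-1$, for which $\alpha=1$, shows
how the factor $\theta$ is absorbed. Its densities are
\[
p_t(x,y)=\frac yt\Big(\frac yx\Big)^{\kappa}
I_\kappa\Big(\frac{xy}{t}\Big)\,e^{-(x^2+y^2)/(2t)} .
\]
They satisfy (c) with $\nu=0$, $\rho(x)=-x^2/2$ and either of the
choices
\begin{align*}
h(x)&=1, & \theta(y)&=y^{2\kappa+1}, &
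\phi(z)&=z^{-\kappa}I_\kappa(z),\\
h(x)&=x^{\kappa+1/2}, & \theta(y)&=1, &
\phi(z)&=\sqrt z\,I_\kappa(z).
\end{align*}
The first is the customary one. The second has the form produced by
our proof.

\section{Examples}\label{sec:examples}

\subsection{Brownian motion with drift}

For Brownian motion in $\R^n$ with drift $m$, and $\alpha=1$,
\[
f(u,x)=-\tfrac12|m|^2u^2+\langle m,x\rangle\,u
+\tfrac12\big(|o|^2-|x|^2\big).
\]
The three coefficients give $\nu=|m|^2/2$,
$h(x)=e^{\langle m,x\rangle}$ and, once the constant is removed,
$\rho(x)=-|x|^2/2$. What remains is
$\Phi(x,y)=(2\pi)^{-n/2}e^{\langle x,y\rangle}$, so $k_t$ is the heat
kernel. Formula \eqref{eq:sym} recovers the classical fact that under
$\P_x$ the process $Y$ is a Brownian motion with drift $x$.

\subsection{The Cauchy process}

The densities $p_t(x,y)=\pi^{-1}t/(t^2+(y-x)^2)$ on $\R$ have the
scaling property of Corollary \ref{cor:scaling} with $\alpha=2$. For
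$o=0$, however,
\[
f(u,x)=-\frac{2ux^2}{u^2+x^2},
\]
which is not of the form \eqref{eq:poly}. Hence $t^2X_{1/t}$ is not
homogeneous under $\P_0$, nor, by Theorem \ref{thm:main}, under any
$\P_x$. This illustrates Lawi's remark that the converse of Corollary
\ref{cor:scaling} fails.

\begin{thebibliography}{9}

\bibitem{ACGZ}
Alili, L., Chaumont, L., Graczyk, P. and \.Zak, T.,
\emph{Space and time inversions of stochastic processes and Kelvin
transform}, Math. Nachr., {\bf 292}, pp. 252--272, 2019;
arXiv:1704.00916.

\bibitem{AP}
Alili, L. and Patie, P.,
\emph{Boundary-crossing identities for diffusions having the
time-inversion property}, J. Theoret. Probab., {\bf 23}, pp. 65--84,
2010; arXiv:0904.2680.

\bibitem{GY}
Gallardo, L. and Yor, M.,
\emph{Some new examples of Markov processes which enjoy the
time-inversion property}, Probab. Theory Relat. Fields, {\bf 132},
pp. 150--162, 2005.

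\bibitem{He}
Henkel, M.,
\emph{Schr\"odinger invariance and strongly anisotropic critical
systems}, J. Stat. Phys., {\bf 75}, pp. 1023--1061, 1994;
arXiv:hep-th/9310081.

\bibitem{La}
Lawi, S.,
\emph{Towards a characterization of Markov processes enjoying the
time-inversion property}, J. Theoret. Probab., {\bf 21}, pp. 144--168,
2008; arXiv:math/0506013. Numbering refers to the arXiv version.

\bibitem{PY}
Pitman, J. and Yor, M.,
\emph{Bessel processes and infinitely divisible laws}, in: Stochastic
Integrals, Lecture Notes in Math., {\bf 851}, Springer, 1981.

\bibitem{Wa}
Watanabe, S.,
\emph{On time inversion of one-dimensional diffusion processes},
Z. Wahrsch. Verw. Gebiete, {\bf 31}, pp. 115--124, 1975.

\end{thebibliography}
\end{document}
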